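\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\LC}{\mathsf{LC}}
\newcommand{\LCS}{\mathsf{LC}_2}
\newcommand{\efq}{\mathsf{efq}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\pole}{{\bot\!\!\!\bot}}
\newcommand{\hole}{[\,]}
\newcommand{\tests}[1]{\lVert #1\rVert}
\newcommand{\ov}[1]{\overline{#1}}

\title{Variables as Realizers: A Short Proof of Normalization\\ and Herbrand's Theorem for Dummett's Logic LC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aschieri gave a Curry-Howard correspondence for first-order and second-order Dummett's logic, and proved that its head reduction terminates and computes Herbrand disjunctions. We give a simpler, self-contained proof, for both orders at once. Variables are labelled in advance by the processes to which they may be connected. For a suitable notion of termination, the two hypotheses of Dummett's rule are then realized by variables. No operator is added to the calculus, and no reduction has to be simulated by another.
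\end{abstract}

\section{Introduction}

Following Aschieri \cite{A}, call a logic \emph{Herbrand constructive} if it proves a finite disjunction of instances of $A$ whenever it proves $\exists\alpha\,A$, whatever the shape of $A$. Dummett's logic $\LC$ \cite{Dummett}, which adds the scheme $(A\to B)\lor(B\to A)$ to intuitionistic logic, has this property, and so does its second-order extension $\LCS$. In \cite{A} the disjunction is obtained by running the proof. Dummett's scheme becomes a rule that types a parallel composition $u\parallel_a v$, where the channel $a$ has type $A\to B$ in $u$ and type $B\to A$ in $v$. A process blocked on $a$ resumes by handing its argument to the other side:
\[
a\,s\,\sigma\parallel_a v\ \mapsto\ v[\lambda y\,s/a]\parallel_a v .
\]
We reprove the following result.

\begin{main}[Aschieri \cite{A}]
In $\LC$ and in $\LCS$, head reduction terminates on every typed proof term. The head normal form of a closed proof term of type $\exists\alpha\,A$ has the shape
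\[
(m_0,v_0)\parallel_{a_1}\dots\parallel_{a_k}(m_k,v_k),
\]
and the same system proves $A[m_0/\alpha]\lor\dots\lor A[m_k/\alpha]$.
\end{main}

\subsection{Earlier Work}

The hard part is termination: the message $s$ may mention $a$, and $v$ may copy it many times. The proof in \cite{A} uses classical realizability in the style of Parigot and Krivine \cite{Parigot,Krivine}, a descendant of Tait-Girard reducibility \cite{Girard}. To handle Dummett's rule it takes three steps. It enlarges the calculus with an abort operator, from which it builds realizers of the two hypotheses. It proves that substituting these realizers for $a$ simulates the reduction of $u\parallel_a v$, which requires tracking the leftmost redex through the substitution. It then performs two nested inductions on the lengths of the simulating reductions.

We know of no other proof of the theorem. Danos and Krivine \cite{DK} had studied the realizers of Dummett's scheme inside classical logic. The later calculi of Aschieri, Ciabattoni and Genco are propositional and have different reductions: that of \cite{ACG1} is designed for the subformula property, and the strongly normalizing calculus of \cite{ACG2} forbids nested uses of the non-intuitionistic rules.

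\subsection{Variables as Realizers}

We keep realizability and dispense with all three steps. Inside $u\parallel_a v$, the variable $a$ already does what the abort term is built to imitate. It fails to serve as the realizer only because a variable, taken out of its context, does not determine its partner $v$.

We therefore reserve in advance, for every possible partner, infinitely many variables \emph{labelled} by it, and we test termination in all parallel contexts that respect the labels. A variable labelled by $\lambda a\,v$ then realizes the left hypothesis. Any unlabelled variable realizes the right one, because head reduction reaches the right side only when the left side has stopped. To normalize $u\parallel_a v$, we rename $a$ and run the left side, then rename it again and run the right side.

Several ingredients are borrowed. The realizability clauses are essentially those of \cite{Krivine,A}. Two observations come from Aschieri's treatment of parallel composition: $\lambda y\,s$ realizes $B\to A$ when $s$ realizes $A$, and a stopped process remains stopped on receiving a message. Reserving names in advance is the device behind Henkin's constants \cite{Henkin}. Testing termination in a class of surroundings is familiar from $\top\top$-lifting \cite{LS} and from Miquey and Herbelin's realizability with stores \cite{MH}. Our contribution is the labelled notion of termination in Section~\ref{sec:pole}, and its use for Dummett's rule.

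\subsection{Plan of the Paper}

Section~\ref{sec:system} recalls the calculus. Section~\ref{sec:real} proves normalization, and Section~\ref{sec:herbrand} extracts Herbrand disjunctions. No result of \cite{A} and no other normalization theorem is assumed.

\section{The Systems $\LC$ and $\LCS$}\label{sec:system}

\emph{Individual terms} $m$ are built from variables $\alpha,\beta,\dots$ and function symbols. \emph{Formulas} are built from atoms $\mathcal P(m_1,\dots,m_n)$ and $X(m)$ by $\to,\land,\lor,\forall\alpha,\exists\alpha,\forall X$. Here $X$ is a predicate variable and $\mathcal P$ is a predicate constant, one of which is $\bot$. The formula $A[\lambda\alpha B/X]$ results from $A$ by replacing each $X(m)$ with $B[m/\alpha]$. The second-order existential quantifier is the usual abbreviation. We assume the signature countable, which is harmless since a proof mentions finitely many symbols.

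\begin{defi}[Proof Terms and Stacks]
\textbf{Proof terms} $s,t,u,v$, \textbf{values} $w$ and \textbf{eliminators} $\xi$ are given by
\begin{align*}
t&::=x\mid w\mid t\,\xi\mid u\parallel_a v\\
w&::=\lambda x\,u\mid\lambda\alpha\,u\mid\Lambda X\,u\mid\langle u_0,u_1\rangle\mid\iota_i(u)\mid(m,u)\mid\efq_P(u)\\
\xi&::=s\mid m\mid\lambda\alpha B\mid\pi_i\mid[x_0.u_0,x_1.u_1]\mid[(\alpha,x).u]
\end{align*}
where $i\in\{0,1\}$ and $a,c,d,x,y$ range over one countably infinite set of proof variables. In $u\parallel_a v$ the variable $a$ is bound on both sides. Terms are identified up to renaming of bound variables, and substitution avoids capture. A \textbf{stack} $\sigma=\xi_1\cdot\ldots\cdot\xi_n$ is a finite sequence of eliminators, $\epsilon$ is the empty stack, and $t\,\sigma$ means $(t\,\xi_1)\dots\xi_n$.
\end{defi}

Every term is uniquely of the form $h\,\sigma$, where $h$ is a variable, a value or a parallel composition. The typing rules of $\LCS$ are in Figure~\ref{fig:types}, and $\LC$ is the fragment without predicate variables. Everything below applies to both systems. In \cite{A} variables also carry their types as superscripts. We omit these: no reduction depends on them, so a term and its version without superscripts perform the same steps.

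In the ex falso rule, $P$ is an atom $\mathcal P(m_1,\dots,m_n)$, a form that is stable under substitution. Section~\ref{sec:efq} covers all other conclusions, including $X(m)$.

\begin{figure}[htb]
\small
\hrule
\begin{gather*}
\frac{(x:A)\in\Gamma}{\Gamma\vdash x:A}\qquad
\frac{\Gamma,x:A\vdash u:B}{\Gamma\vdash\lambda x\,u:A\to B}\qquad
\frac{\Gamma\vdash u:A\to B\quad\Gamma\vdash s:A}{\Gamma\vdash u\,s:B}\\[1ex]
\frac{\Gamma\vdash u_0:A_0\quad\Gamma\vdash u_1:A_1}{\Gamma\vdash\langle u_0,u_1\rangle:A_0\land A_1}\qquad
\frac{\Gamma\vdash u:A_0\land A_1}{\Gamma\vdash u\,\pi_i:A_i}\qquad
\frac{\Gamma\vdash u:\bot}{\Gamma\vdash\efq_P(u):P}\\[1ex]
\frac{\Gamma\vdash u:A_i}{\Gamma\vdash\iota_i(u):A_0\lor A_1}\qquad
\frac{\Gamma\vdash u:A_0\lor A_1\quad\Gamma,x_0:A_0\vdash u_0:C\quad\Gamma,x_1:A_1\vdash u_1:C}{\Gamma\vdash u\,[x_0.u_0,x_1.u_1]:C}\\[1ex]
\frac{\Gamma\vdash u:A}{\Gamma\vdash\lambda\alpha\,u:\forall\alpha\,A}\,{\scriptstyle *}\quad
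\frac{\Gamma\vdash u:\forall\alpha\,A}{\Gamma\vdash u\,m:A[m/\alpha]}\qquad
\frac{\Gamma\vdash u:A}{\Gamma\vdash\Lambda X\,u:\forall X\,A}\,{\scriptstyle *}\quad
\frac{\Gamma\vdash u:\forall X\,A}{\Gamma\vdash u\,(\lambda\alpha B):A[\lambda\alpha B/X]}\\[1ex]
\frac{\Gamma\vdash u:A[m/\alpha]}{\Gamma\vdash(m,u):\exists\alpha\,A}\qquad
\frac{\Gamma\vdash u:\exists\alpha\,A\quad\Gamma,x:A\vdash v:C}{\Gamma\vdash u\,[(\alpha,x).v]:C}\,{\scriptstyle *}\\[1ex]
\frac{\Gamma,a:A\to B\vdash u:C\qquad\Gamma,a:B\to A\vdash v:C}{\Gamma\vdash u\parallel_a v:C}\ \mathsf D
\end{gather*}
\hrule
\caption{Typing rules. In the rules marked $*$, the quantified variable is not free in $\Gamma$, nor in $C$ where $C$ appears.}\label{fig:types}
\end{figure}

A \textbf{parallel context} is an expression $\C::=\hole\mid\C\parallel_a v\mid u\parallel_a\C$. We say that $\C$ \emph{binds} the channels of the operators above its hole. The result $\C[t]$ of filling the hole may capture free variables of $t$. The \textbf{local reductions} are
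\begin{gather*}
(\lambda x\,u)\,s\mapsto u[s/x]\qquad
(\lambda\alpha\,u)\,m\mapsto u[m/\alpha]\qquad
(\Lambda X\,u)(\lambda\alpha B)\mapsto u[\lambda\alpha B/X]\\
\langle u_0,u_1\rangle\,\pi_i\mapsto u_i\qquad
\iota_i(s)\,[x_0.u_0,x_1.u_1]\mapsto u_i[s/x_i]\\
(m,s)\,[(\alpha,x).u]\mapsto u[m/\alpha][s/x]\qquad
(u\parallel_a v)\,\xi\mapsto u\,\xi\parallel_a v\,\xi\quad(a\text{ not free in }\xi),
\end{gather*}
and the \textbf{communications} are
\[
\C[a\,s\,\sigma]\parallel_a v\mapsto\C[\,v[\lambda y\,s/a]\,]\parallel_a v
\qquad\quad
v\parallel_a\C[a\,s\,\sigma]\mapsto v\parallel_a\C[\,v[\lambda y\,s/a]\,].
\]
Here $\C$ binds neither $a$ nor any free variable of $v$. In $\lambda y\,s$, the variable $y$ is always understood not to be free in $s$. The side conditions on bound variables can be met by renaming.

\begin{defi}[Head Reduction]
An \textbf{elementary process} of $t$ is an occurrence of a term $e$, not a parallel composition, such that $t=\C[e]$. It is \textbf{active} if
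\begin{itemize}
\item $e=r\,\sigma$, where $r$ is the left side of a local reduction, or
\item $e=a\,s\,\sigma$, where $s$ is a proof term and $\C$ binds $a$.
\end{itemize}
Otherwise it is \textbf{idle}. We write $t\succ t'$ if $t'$ results from performing the local reduction or communication of the leftmost active process of $t$. A term with no active process is a \textbf{head normal form}.
\end{defi}

This is the leftmost head reduction of \cite{A}, described through the elementary process in which a redex starts. It is deterministic.

\begin{thm}[Subject Reduction]\label{thm:sr}
If $\Gamma\vdash t:C$ and $t\succ t'$, then $\Gamma\vdash t':C$.
\end{thm}
\begin{proof}
Typing is preserved by weakening and by the three kinds of substitution, by induction on derivations. This settles the first six local reductions. For the seventh, apply the elimination to both premises of $\mathsf D$. In a communication, the process $a\,s\,\sigma$ has the same type $F$ as $v$, under hypotheses $\Delta,a:A\to B,\Delta'$, where $\Delta'$ declares the variables bound by $\C$ and $\Delta,a:B\to A\vdash v:F$. Under the former hypotheses $s:A$, hence $\lambda y\,s:B\to A$, hence $v[\lambda y\,s/a]:F$.
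\end{proof}

\section{Classical Realizability}\label{sec:real}

The definitions of this section concern all proof terms, typed or not.

\subsection{Labels and the Pole}\label{sec:pole}

There are countably many terms. We can thus fix a partition of the proof variables into infinite classes: one for each term of the form $\lambda a\,v$, whose members are \textbf{labelled} $\lambda a\,v$, and one more, whose members are \textbf{plain}. Labels are not part of the syntax. They do not restrict renaming, and they play no role in substitution or reduction.

A variable is \emph{fresh for} $\C$ if it is neither bound by $\C$ nor free in any of the terms that make up $\C$. A term $t$ is \emph{idle in} $\C$ if all elementary processes of $\C[t]$ that lie within $t$ are idle. This depends on $\C$ only through the variables it binds.

\begin{defi}[Admissible Contexts]
The context $\hole$ is \textbf{admissible}. If $\C$ is admissible, so are:
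\begin{itemize}
\item[(L)] $\C[\,\hole\parallel_c v[c/a]\,]$, where $c$ is labelled $\lambda a\,v$, is not free in $\lambda a\,v$, and is fresh for $\C$;
\item[(R)] $\C[\,u\parallel_d\hole\,]$, where $d$ is plain and fresh for $\C$, and $u$ is idle in $\C[\,\hole\parallel_d v]$ (the choice of $v$ is immaterial).
\end{itemize}
\end{defi}

In an admissible context every process to the left of the hole is idle. So \emph{an active process placed in the hole is the next to be reduced}. By freshness, the side conditions of a communication from the hole hold without renaming.

We now define the set of terms that count as terminating, which Krivine calls the \emph{pole}.

\begin{defi}[Pole]
We write $t\in\pole$ if for every admissible $\C$ there is a term $t'$, idle in $\C$, such that $\C[t]\succ^*\C[t']$.
\end{defi}

\begin{prop}[Properties of the Pole]\label{prop:pole}\mbox{}
\begin{enumerate}
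\item Variables, values and terms $\efq_P(u)\,\sigma$ are in $\pole$.
\item If $r\mapsto r'$ is a local reduction and $r'\sigma\in\pole$, then $r\,\sigma\in\pole$.
\item If $c$ is labelled $\lambda a\,v$ and $v[\lambda y\,s/a]\in\pole$, then $c\,s\,\sigma\in\pole$ for every $\sigma$.
\item If $d$ is plain, then $d\,\sigma\in\pole$ for every $\sigma$.
\item If $u[c/a]\in\pole$ for every $c$ labelled $\lambda a\,v$, and $v[d/a]\in\pole$ for every plain $d$, then $u\parallel_a v\in\pole$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\C$ be admissible.
\begin{enumerate}
\item These terms are idle in $\C$.

\item We have $\C[r\,\sigma]\succ\C[r'\sigma]$.

\item If $\C$ does not bind $c$, then $c\,s\,\sigma$ is idle in $\C$. Otherwise $c$ was bound by clause (L), so its partner is $v[c/a]$ and $\C[c\,s\,\sigma]\succ\C[\,v[\lambda y\,s/a]\,]$. The hypothesis now applies.

\item Suppose $d\,\sigma$ is not idle in $\C$. Then $\sigma$ begins with a proof term $s$, and $d$ was bound by clause (R), with some partner $u$. Thus $\C[d\,\sigma]\succ\C[\,u[\lambda y\,s/d]\,]$, and it suffices to show that $u[\lambda y\,s/d]$ is idle in $\C$.

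The term $u$ is idle in $\C$, by (R) and because the variables bound after $d$ are not free in $u$. The elementary processes of $u[\lambda y\,s/d]$ come by substitution from those of $u$, which have the form $h\,\tau$ with $h$ a variable or a value. If $h\neq d$, the substitution keeps the variable $h$, or the outermost constructor of $h$, and the kind of each eliminator in $\tau$. So the process stays idle. If $h=d$, then $\tau$ does not begin with a proof term, so putting $\lambda y\,s$ for $d$ creates no head redex.

\item Choose $c$ labelled $\lambda a\,v$, fresh for $\C$ and not free in $u\parallel_a v$. The context $\C[\,\hole\parallel_c v[c/a]\,]$ is admissible by (L). As $u[c/a]\in\pole$, there is a $u'$ idle in it with
\[
\C[u\parallel_a v]=\C[\,u[c/a]\parallel_c v[c/a]\,]\ \succ^*\ \C[\,u'\parallel_c v[c/a]\,].
\]
Choose a plain $d$, fresh for $\C$ and not free in $u'\parallel_c v[c/a]$, and put $u''=u'[d/c]$. Renaming a bound variable preserves idleness, so $\C[\,u''\parallel_d\hole\,]$ is admissible by (R). As $v[d/a]\in\pole$, there is a $v'$ idle in it with
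\[
\C[\,u'\parallel_c v[c/a]\,]=\C[\,u''\parallel_d v[d/a]\,]\ \succ^*\ \C[\,u''\parallel_d v'\,].
\]
The term $u''\parallel_d v'$ is idle in $\C$.\qedhere
\end{enumerate}
\end{proof}

From now on we need only the empty context and the five properties just proved.

\subsection{Definition of Realizability}

Individual terms have no influence on termination, so the interpretation of formulas can ignore them. A \emph{test set} is a set of stacks containing $\epsilon$. A \emph{valuation} $\rho$ assigns a test set to each predicate variable.

\begin{defi}[Tests and Realizers]
By induction on $A$ we define a set of stacks $\tests{A}_\rho$, writing $t\Vdash_\rho A$ (``$t$ \textbf{realizes} $A$'') when $t\,\sigma\in\pole$ for all $\sigma\in\tests{A}_\rho$:
\begin{align*}
\tests{\mathcal P(m_1,\dots,m_n)}_\rho&=\{\epsilon\}\\
\tests{X(m)}_\rho&=\rho(X)\\
\tests{A\to B}_\rho&=\{\epsilon\}\cup\{s\cdot\sigma\mid s\Vdash_\rho A,\ \sigma\in\tests{B}_\rho\}\\
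\tests{A_0\land A_1}_\rho&=\{\epsilon\}\cup\{\pi_i\cdot\sigma\mid i\in\{0,1\},\ \sigma\in\tests{A_i}_\rho\}\\
\tests{\forall\alpha\,A}_\rho&=\{\epsilon\}\cup\{m\cdot\sigma\mid m\text{ arbitrary},\ \sigma\in\tests{A}_\rho\}\\
\tests{\forall X\,A}_\rho&=\{\epsilon\}\cup\{(\lambda\alpha B)\cdot\sigma\mid\lambda\alpha B\text{ arbitrary},\ \sigma\in\tests{A}_{\rho[X\mapsto S]}\text{ for some test set }S\}\\
\tests{A_0\lor A_1}_\rho&=\{\sigma\mid\iota_i(s)\,\sigma\in\pole\text{ for all $i$ and all }s\Vdash_\rho A_i\}\\
\tests{\exists\alpha\,A}_\rho&=\{\sigma\mid(m,s)\,\sigma\in\pole\text{ for all $m$ and all }s\Vdash_\rho A\}.
\end{align*}
\end{defi}

Since values are in $\pole$, each $\tests{A}_\rho$ is a test set. It depends only on the values of $\rho$ at the free predicate variables of $A$. Moreover,
\begin{equation}\label{eq:sub}
\tests{A[m/\alpha]}_\rho=\tests{A}_\rho,\qquad
\tests{A[\lambda\alpha B/X]}_\rho=\tests{A}_{\rho[X\mapsto\tests{B}_\rho]}.
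\end{equation}
Both identities follow by induction on $A$; the case $A=X(m)$ of the second is an instance of the first.

\subsection{The Adequacy Theorem}

\begin{thm}[Adequacy]\label{thm:adequacy}
Suppose $\Gamma\vdash t:C$. Let $\rho$ be a valuation and let $\theta$ be any simultaneous substitution for finitely many proof, individual and predicate variables. If $x\theta\Vdash_\rho A$ for all $(x:A)\in\Gamma$, then $t\theta\Vdash_\rho C$.
\end{thm}

\begin{proof}
We use induction on the derivation, for all $\rho$ and $\theta$. Write $\ov u$ for $u\theta$, choose bound variables fresh for $\theta$, and omit $\rho$ when it does not change. Given $\sigma\in\tests{C}$, we show $\ov t\,\sigma\in\pole$.
\begin{enumerate}
\item \emph{Variables and ex falso.} These follow from the hypothesis on $\theta$ and from Proposition~\ref{prop:pole}(1), respectively.

\item \emph{Introduction of $\to$, $\land$, $\forall$.} The term $\ov t$ is a value, which settles $\sigma=\epsilon$. Otherwise one local reduction applies to $\ov t\,\sigma$, as follows.
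\[
\begin{array}{llll}
t&\sigma&\text{where}&\text{result}\\\hline
\lambda x\,u:A\to B&s\cdot\tau&s\Vdash A,\ \tau\in\tests{B}&\ov u[s/x]\,\tau\\
\langle u_0,u_1\rangle:A_0\land A_1&\pi_i\cdot\tau&\tau\in\tests{A_i}&\ov{u_i}\,\tau\\
\lambda\alpha\,u:\forall\alpha\,A&m\cdot\tau&\tau\in\tests{A}&\ov u[m/\alpha]\,\tau\\
\Lambda X\,u:\forall X\,A&(\lambda\alpha B)\cdot\tau&\tau\in\tests{A}_{\rho[X\mapsto S]}&\ov u[\lambda\alpha B/X]\,\tau
\end{array}
\]
The result is in $\pole$ by the induction hypothesis, with $\theta$ extended by the substitution shown. In the last row we use the valuation $\rho[X\mapsto S]$, which is allowed because $X$ is not free in $\Gamma$. Proposition~\ref{prop:pole}(2) concludes.

\item \emph{Elimination of $\to$, $\land$, $\forall$.} Here $t=u\,\xi$, where $u$ has some type $F$. We have $\ov\xi\cdot\sigma\in\tests{F}$: for $\to$ by the induction hypothesis on $\xi$, for $\land$ by definition, and for $\forall$ by \eqref{eq:sub}. The induction hypothesis on $u$ gives $\ov u\,\ov\xi\,\sigma\in\pole$.

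\item \emph{Introduction of $\lor$, $\exists$.} Here $t$ is $\iota_i(u)$ or $(m,u)$. By the induction hypothesis and \eqref{eq:sub}, $\ov u$ realizes $A_i$ or $A$, respectively. So $\ov t\,\sigma\in\pole$ by the definition of $\tests{C}$.

\item \emph{Elimination of $\lor$, $\exists$.} Let $t=u\,\xi$ with $\xi=[x_0.u_0,x_1.u_1]$. If $s\Vdash A_i$, then $\ov{u_i}[s/x_i]\,\sigma\in\pole$ by the induction hypothesis, so $\iota_i(s)\,\ov\xi\,\sigma\in\pole$ by Proposition~\ref{prop:pole}(2). Thus $\ov\xi\cdot\sigma\in\tests{A_0\lor A_1}$, and the induction hypothesis on $u$ concludes. For $\xi=[(\alpha,x).v]$ the argument is the same, with $(m,s)\,\ov\xi\mapsto\ov v[m/\alpha][s/x]$.

\item \emph{Dummett's rule.} Let $t=u\parallel_a v$, with $a$ not free in $\sigma$, and put $U=\ov u\,\sigma$ and $V=\ov v\,\sigma$. By repeated use of Proposition~\ref{prop:pole}(2), it suffices to show $U\parallel_a V\in\pole$. The induction hypothesis gives
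\[
U[r/a]\in\pole\ \text{ for all }r\Vdash A\to B,\qquad
V[r/a]\in\pole\ \text{ for all }r\Vdash B\to A .
\]
By Proposition~\ref{prop:pole}(5), it is therefore enough that every plain $d$ realize $B\to A$ and that every $c$ labelled $\lambda a\,V$ realize $A\to B$. The first holds by Proposition~\ref{prop:pole}(4).

For the second, let $s\Vdash A$. Then $\lambda y\,s\Vdash B\to A$, because it is a value and $(\lambda y\,s)\,s'\mapsto s$ for every $s'$. Hence $V[\lambda y\,s/a]\in\pole$, and Proposition~\ref{prop:pole}(3) gives $c\,s\,\tau\in\pole$ for every $\tau$. Since also $c\in\pole$, we have $c\Vdash A\to B$.\qedhere
\end{enumerate}
\end{proof}

\begin{cor}[Normalization]\label{cor:norm}
If $\Gamma\vdash t:C$ in $\LC$ or $\LCS$, then the head reduction of $t$ is finite.
\end{cor}
\begin{proof}
An injective renaming of free variables does not affect reduction, so we may assume that the variables declared in $\Gamma$ are plain. By Proposition~\ref{prop:pole}(4) they realize every formula. Theorem~\ref{thm:adequacy}, with the identity substitution and any valuation, gives $t\Vdash C$, and so $t\in\pole$. Taking $\C=\hole$ shows that $t$ reduces to a head normal form. As $\succ$ is deterministic, this is the whole reduction of $t$.
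\end{proof}

\section{Normal Forms and Herbrand Disjunctions}\label{sec:herbrand}

It remains to inspect the head normal forms of existential type, as in \cite{A}.

\begin{thm}[Herbrand Disjunction Extraction]\label{thm:herbrand}
Suppose $\vdash t:\exists\alpha\,A$ in $\LC$ or $\LCS$. Then $t\succ^*u$ for a head normal form $u$ such that $\vdash u:\exists\alpha\,A$ and, omitting parentheses,
\[
u=(m_0,v_0)\parallel_{a_1}\dots\parallel_{a_k}(m_k,v_k).
\]
Moreover, the same system proves $H=A[m_0/\alpha]\lor\dots\lor A[m_k/\alpha]$.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:norm} and Theorem~\ref{thm:sr}, $t$ has a head normal form $u$ with $\vdash u:\exists\alpha\,A$. The derivation of $u$ ends with a tree of rules $\mathsf D$, possibly empty, whose leaves are judgements $\Delta_j\vdash e_j:\exists\alpha\,A$. Here $e_0,\dots,e_k$ are the elementary processes of $u$, and $\Delta_j$ assigns implications to the channels bound above $e_j$.

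Write $e_j=h\,\sigma$. Since $e_j$ is idle, $h$ is a variable or a value. A variable would be declared in $\Delta_j$ with an implication as its type. Then $\sigma$ would begin with a proof term, and $e_j$ would be active. So $h$ is a value. If $\sigma$ were nonempty, its first entry would eliminate the main connective of the type of $h$. That type would not be atomic, so $h$ would be the matching introduction, and again $e_j$ would be active. Thus $e_j$ is a value of existential type: $e_j=(m_j,v_j)$ with $\Delta_j\vdash v_j:A[m_j/\alpha]$.

Disjunction introductions turn each $v_j$ into a proof of $H$ from $\Delta_j$. The same tree of rules $\mathsf D$ combines these into a closed proof of $H$.
\end{proof}

Corollary~\ref{cor:norm} and Theorem~\ref{thm:herbrand} together are the Main Theorem.

\subsection{Unrestricted Ex Falso}\label{sec:efq}

If $\efq_{X(m)}(s)$ is admitted in $\LCS$, substitution produces terms $\efq_C(s)$ for arbitrary formulas $C$. So allow all of these, with no new reductions. The proofs of Theorem~\ref{thm:sr} and Corollary~\ref{cor:norm} never use the shape of the subscript, and stand unchanged. In the proof of Theorem~\ref{thm:herbrand} there is one further possibility, $e_j=\efq_C(s)\,\sigma$ with $\Delta_j\vdash s:\bot$. Replacing each such process by $(\alpha,\efq_A(s))$ gives a term of the stated shape and type, and the Herbrand disjunction follows as before.

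\begin{thebibliography}{99}

\bibitem{A} F.~Aschieri. On natural deduction for Herbrand constructive logics I: Curry-Howard correspondence for Dummett's logic LC. \emph{Logical Methods in Computer Science} 12(3:13):1--31, 2016. arXiv:1609.03190.

\bibitem{ACG1} F.~Aschieri, A.~Ciabattoni and F.~A.~Genco. G\"odel logic: from natural deduction to parallel computation. In \emph{LICS 2017}. arXiv:1607.05120.

\bibitem{ACG2} F.~Aschieri, A.~Ciabattoni and F.~A.~Genco. A typed parallel $\lambda$-calculus via 1-depth intermediate proofs. arXiv:1902.03882.

\bibitem{DK} V.~Danos and J.-L.~Krivine. Disjunctive tautologies as synchronisation schemes. In \emph{CSL 2000}, pages 292--301.

\bibitem{Dummett} M.~Dummett. A propositional calculus with denumerable matrix. \emph{Journal of Symbolic Logic} 24:97--106, 1959.

\bibitem{Girard} J.-Y.~Girard, Y.~Lafont and P.~Taylor. \emph{Proofs and Types}. Cambridge University Press, 1989.

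\bibitem{Henkin} L.~Henkin. The completeness of the first-order functional calculus. \emph{Journal of Symbolic Logic} 14:159--166, 1949.

\bibitem{Krivine} J.-L.~Krivine. Realizability in classical logic. \emph{Panoramas et Synth\`eses} 27:197--229, 2009.

\bibitem{LS} S.~Lindley and I.~Stark. Reducibility and $\top\top$-lifting for computation types. In \emph{TLCA 2005}.

\bibitem{MH} \'E.~Miquey and H.~Herbelin. Realizability interpretation and normalization of typed call-by-need $\lambda$-calculus with control. In \emph{FoSSaCS 2018}. arXiv:1803.00914.

\bibitem{Parigot} M.~Parigot. Proofs of strong normalisation for second order classical natural deduction. \emph{Journal of Symbolic Logic} 62:1461--1479, 1997.

\end{thebibliography}

\end{document}
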